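# Predicting the Orders of Exceptional Points at Every Chain Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network trained on two lengths of the Hatano-Nelson chain has been reported to predict the orders of exceptional points (EPs) at two other lengths. We establish the law behind such extrapolation for all translation-invariant chains of finite range. Every Jordan block of a chain of $L$ cells has a size within a constant of a rational multiple of $L$. The constant and the denominator depend only on the number of bands and the range. For open chains, under a monodromy condition or for almost every boundary term, the multiples are successive slopes of a Newton polygon. An explicit ReLU network then predicts every block size at every length with bounded error. For any fixed chain and energy, the complete Jordan structure is eventually linear in $L$ on residue classes. We also show that no bounded set of training lengths suffices for all chains.

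---

*Introduction--* At an EP, eigenvalues and eigenvectors of a non-Hermitian Hamiltonian coalesce and a Jordan block forms [1]. The size of the block, called the order, controls the response to perturbations. In lattices with a skin effect the order can grow with the system [2], and such degeneracies are known as infernal points [3–5]. One energy may carry several blocks, so a full characterization must give all their sizes.

Reja and Narayan [6] approached EP orders by training neural networks (NNs) on a feature that they call the summed phase rigidity. Their most striking finding concerns the Hatano-Nelson chain [7]. A network trained at $L=3,7$ identified the orders at $L=4,6$ with about 99.9% accuracy. This numerical result leaves open which other models allow extrapolation, how far it reaches, and what happens when there are several blocks.

Here we address these questions with proofs, for any number of bands, any finite range and any length. In place of phase rigidity, we use the vanishing orders of the coefficients of the Bloch polynomial as features. We begin with the Hatano-Nelson model, pass to open multiband chains and the network, and then allow arbitrary boundaries. No simulations are used.

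*Hatano-Nelson model--* Consider open boundaries and hoppings $t_1,t_2$. If exactly one hopping vanishes, the Hamiltonian is a single Jordan block of size $L$. If neither vanishes, its spectrum is simple. The quantity to be learned at an EP is therefore linear in $L$, with a coefficient fixed by the bulk. We now find the general form of this statement.

*Open chains with several bands--* A *chain* has $L\ge4R$ cells of $m$ sites each, and Hamiltonian

$$(H_L\psi)_t=\sum_{|k|\le R}h_k\psi_{t+k}+(W\psi)_t ,$$

where $\psi_t=0$ outside $1\le t\le L$. The $h_k$ are complex $m\times m$ matrices. The boundary term $W$ is a fixed matrix acting among the first $2R$ and last $2R$ cells. The chain is *open* if $W$ does not couple the two ends.

Let $n_1\ge n_2\ge\cdots$ be the Jordan block sizes of $H_L$ at energy $E$, padded with zeros. Put $r=mR$. **Throughout, $O(1)$ denotes a quantity bounded by a computable function of $m$ and $R$ alone.** The bound does not depend on $L$, $E$, the $h_k$ or $W$.

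With $h(\beta)=\sum_kh_k\beta^k$, the Bloch polynomial is

$$c(z,\beta)=\det[z-h(\beta)]=\sum_{k=-p}^{q}c_k(z)\beta^k,\qquad c_{-p}c_q\not\equiv0 .$$

Here $0\le p,q\le r$, each $c_k$ has degree at most $m$, and $c_0$ is monic of degree $m$. Let $v$ be the order of vanishing at $z=E$. The Newton polygon $N(j)$ is the lower convex hull of the points $(k,v(c_k))$, with $N=\infty$ outside $[-p,q]$. Define

$$\mu_i=\min_{|j|\le i}N(j),$$

where $j$ runs over integers.

The $p+q$ nonzero Bloch roots $\beta_a(z)$ are algebraic functions. We call the bulk *transitive* if they are distinct and, for every $k$, monodromy in $z$ acts transitively on their $k$-element subsets. This holds if the monodromy group is the full symmetric group. It also holds if $p+q\le1$, or if $p+q\le3$ and $\beta^pc$ is irreducible over $\mathbb C(z)$.

**Theorem 1 (Newton law).** *For an open chain,*

$$n_i=(\mu_{i-1}-\mu_i)\,L+O(1)\qquad\text{for all } i,\ L \text{ and } E \tag{1}$$

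*in each of the following cases:*

*(a) the bulk is transitive and $W$ is arbitrary;*

*(b) the bulk is arbitrary and $W$ lies outside a set of measure zero.*

Each unit step from $j=0$ down to the bottom of the polygon thus contributes one macroscopic block. Some hypothesis is needed: $h=\mathrm{diag}(\beta,\beta^{-1})$ with $W=0$ has two blocks of size $L$ at $E=0$, although $\mu_0=0$.

**Table I.** Three transitive bulks, with all displayed couplings nonzero. The sizes hold up to $O(1)$ for every open boundary term.

| Model | $c(z,\beta)$ | $E$ | Macroscopic blocks |
|---|---|---|---|
| One-way Hatano-Nelson | $z-t_1\beta$ | $0$ | $L$ |
| Su-Schrieffer-Heeger, one-way intracell bond | $z^2-t^2-tt'\beta$ | $\pm t$ | $L$ |
| $h=\begin{pmatrix}\beta^{-1}&\beta\\-\beta&0\end{pmatrix}$ | $z^2-z\beta^{-1}+\beta^2$ | $0$ | $L/3,\ L/3$ |

The last model in Table I hops in both directions. Its cubic $\beta^3+z^2\beta-z$ is irreducible by Eisenstein's criterion, and $(\mu_0,\mu_1,\mu_2)=(2/3,1/3,0)$. As a check, for $W=0$ its characteristic polynomials obey $u_L=z^2u_{L-1}+z^2u_{L-3}$ with $u_0,u_1,u_2=1,z^2,z^4$. The zero eigenvalue therefore has multiplicity $2L-4\lfloor L/3\rfloor$, in agreement with Eq. (1).

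*A network for unseen lengths--* Theorem 1 turns the prediction into a piecewise linear computation.

**Corollary.** *There is a ReLU network with a number of units of order $r^3$, and weights depending only on $r$, with the following property. Given the features*

$$y_k=L\min\{v(c_k),\,2rm\},\qquad |k|\le r,$$

*it outputs $n_1,\dots,n_r$ with error $O(1)$ for every chain covered by Theorem 1. All remaining blocks have size $O(1)$.*

*Proof.* Let $\hat\mu_i$ be the minimum, over $|j|\le i$, of $y_j$ and of the interpolants

$$\frac{(b-j)y_a+(j-a)y_b}{b-a},\qquad -r\le a<j<b\le r .$$

The cap affects only those $k$ with $c_k\equiv0$. A candidate involving such an input is at least $Lm\ge y_0$, so it cannot lower the minimum. Hence $\hat\mu_i=L\mu_i$. Implement the minima by $\min(s,t)=s-\mathrm{ReLU}(s-t)$, and output $\hat\mu_{i-1}-\hat\mu_i$. For $i>r$ we have $\mu_{i-1}=\mu_i$. ∎

The slopes can also be learned from labels alone. They are multiples of $1/Q$, where $Q=\mathrm{lcm}(1,\dots,2r)$. If $C$ bounds the error in Eq. (1), then rounding $n_i/L_*$ at a single length $L_*>2CQ$ recovers them exactly.

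*Arbitrary chains--* We now drop all assumptions on the bulk and the boundary. Rings, flat bands and fine-tuned couplings are included.

**Theorem 2 (quantized orders).** *For every chain, length and energy:*

*(i) each $n_i$ equals $aL+O(1)$ for some nonnegative multiple $a$ of $1/Q$;*

*(ii) at most $6rm$ blocks are larger than $m$;*

*(iii) if $c_{-p}(E)c_q(E)\ne0$, the algebraic multiplicity of $E$ is $O(1)$.*

By (iii), unbounded orders can occur at no more than $2m$ energies. Elsewhere, no tuning of the couplings or the length can raise the order beyond a fixed bound.

**Theorem 3 (exact law).** *For every chain and energy there are integers $\tau$ and $L_0$ such that, for $L\ge L_0$ in each residue class modulo $\tau$, the following hold. The number of blocks larger than $m$ is constant, and each of their sizes is an affine function of $L$. For each $k\le m$, the number of blocks of size $k$ is an affine function of $L$.*

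*Limits of extrapolation--* The slope in Theorem 2 can depend on $L$, and the threshold in Theorem 3 cannot be bounded in terms of $m$ and $R$.

**Proposition 4.** *Let $M$ be an invertible $d\times d$ matrix with $d\ge2$, and let $l,\rho$ be nonzero vectors. Put $s_L=l^TM^{L-1}\rho$. There is an open chain with $m=d+1$ and $R=1$ whose largest block at $E=0$ has size $3L$ if $s_L=0$, and size $L$ otherwise.*

*Proof.* Give each cell a copy of $\mathbb C^d$ and one extra site $e_t$. Let $H_L$ send $\xi$ in cell $t<L$ to $M\xi$ in cell $t+1$, and send $e_t$ to $e_{t-1}$ for $t>1$. At the ends, let it send $\xi$ in cell $L$ to $(l^T\xi)e_L$, and $e_1$ to $\rho$ in cell 1.

Let $Z$ be the kernel of $l^TM^{L-1}$. A basis of $Z$, placed in cell 1, generates $d-1$ Jordan chains of length $L$. A vector $\xi_0$ with $l^TM^{L-1}\xi_0=1$ generates $2L$ further vectors and is then mapped to $\rho$. Together these vectors form a basis of the whole space.

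If $s_L\ne0$, take $\xi_0=\rho/s_L$. The $2L$ vectors then form a cycle with simple nonzero eigenvalues. If $s_L=0$, take $\rho$ as a basis vector of $Z$. Its chain joins that of $\xi_0$ to give length $3L$. ∎

For example, take $M=\mathrm{diag}(1,2)$ and $\rho=(1,1)^T$. The choices $l^T=(1,1)$ and $l^T=(2^{L_*-1},-1)$ give identical EP orders at every length except $L_*$, where they differ by a factor of three. Since $L_*$ is arbitrary, labels from a bounded range of lengths cannot determine the orders, even for three bands.

Moreover, an algorithm that computed $\tau$ and $L_0$ for rational chains would decide whether a linear recurrence sequence has a zero. This is the Skolem problem [8].

*Details of the proofs--* Put $P=z-H_L$, $G=P^{-1}$ and $D=3r$. Let $\partial$ consist of the first $D$ and last $D$ cells. We may assume that $L$ exceeds any required function of $m$ and $R$, since shorter chains are absorbed into $O(1)$.

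A *boundary minor* $u$ of order $|u|$ is the determinant of $P$ after deleting $|u|$ rows and $|u|$ columns in $\partial$. Write $u^0=\det P$. The *sector* of $u$ is the number of deleted left columns minus the number of deleted left rows. Its absolute value is at most $|u|$.

Extend $v$ to algebraic functions by choosing Puiseux expansions in $x=z-E$. For a subset $S$ of the Bloch roots, put

$$w_S=c_q\prod_{a\in S}(-\beta_a),$$

and assign it the sector $q-|S|$. The Newton-Puiseux theorem gives $v(w_S)\in Q^{-1}\mathbb Z$ and

$$N(j)=\min_{|S|=q-j}v(w_S). \tag{2}$$

Call an algebraic function *tame* if its minimal polynomial has degree $O(1)$ in both variables. Coefficient sizes are unrestricted. By resultants and implicit differentiation, $O(1)$ sums, products, quotients and derivatives preserve tameness. A nonzero tame function has valuation $O(1)$ on every branch at every point, including infinity, by the Newton polygon of its minimal polynomial.

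**Lemma 1.** *With $\ell=L-2D$, every boundary minor has the form*

$$u=\sum_w\gamma_w(\ell)\,w^\ell , \tag{3}$$

*where $w$ runs over the distinct $w_S$. Each $\gamma_w$ is a polynomial of degree $O(1)$ with tame coefficients, which depend on $L$ only through its parity. Monodromy permutes the terms as it permutes the $w$. For an open chain, only $w_S$ in the sector of $u$ occur.*

*Proof.* Write $z-h(\beta)=\sum_k A_k\beta^k$. Take $\ell\ge2R$ consecutive bulk block rows. They involve $\ell+2R$ column cells, and we call the first $2R$ and last $2R$ of these the windows. For $I,J\subset\{1,\dots,2r\}$ with $|I|=|J|=r-j$, let $\Delta_\ell(I,J)$ be the maximal minor that keeps only the columns $I$ of the first window and omits the columns $J$ of the last.

Suppose first that $A_R$ is invertible. The kernel of these rows is parametrized by the first window. The last window is obtained by applying $\Phi^\ell$, where $\Phi$ is the block companion matrix. Maximal minors of a matrix are proportional to the complementary minors of its kernel, so

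$$\Delta_\ell(I,J)=\pm(T_j^\ell)_{JI},\qquad T_j=(-1)^{r-j}\det(A_R)\,\Lambda^{r-j}\Phi . \tag{4}$$

The sign depends on $\ell$ only through its parity. Each entry of $T_j$ is zero or, up to sign, an $m\times m$ minor of $(A_{-R}\cdots A_R)$. Thus $T_j$ is polynomial in the $A_k$, and Eq. (4) extends to singular $A_R$ by continuity.

Factor $\beta^rc=\prod_{i=1}^{2r}(a_i\beta+b_i)$. Since $\det(\beta-\Phi)=\beta^rc/\det A_R$, the eigenvalues of $T_j$ are $\prod_{i\in X}b_i\prod_{i\notin X}a_i$ with $|X|=r-j$. This too extends by continuity. The nonzero eigenvalues are exactly the $w_S$ of sector $j$.

Now expand $u$ by Laplace's rule along the rows outside $\partial$. The other rows vanish in all columns between the windows. Hence $u$ is a sum of terms $\pm\Delta_\ell(I,J)$ multiplied by fixed polynomials of degree $O(1)$. For an open chain, counting the columns used by the left rows shows that only the sector of $u$ contributes.

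Finally, for $\ell\ge\dim T_j$,

$$T_j^\ell=\sum_{w\ne0}w^\ell\sum_{i<\dim T_j}\binom{\ell}{i}w^{-i}(T_j-w)^i\,\Pi_w .$$

The spectral projections $\Pi_w$ have tame entries and are permuted by monodromy. This gives Eq. (3). ∎

Group the $w$ into classes whose members have constant ratios. Call a class *active* for $u$ if its terms in Eq. (3) have a nonzero sum.

**Lemma 2.** *If $u\ne0$, then $v(u)=L\min v(w)+O(1)$, where the minimum is over the active classes.*

*Proof.* The active classes contribute functions $g_i=\Gamma_iw_i^\ell$, with $\Gamma_i$ tame and nonzero. There are $O(1)$ of them, and $v(g_i)=Lv(w_i)+O(1)$.

Suppose first that $g_1,\dots,g_k$ are linearly independent over $\mathbb C$, and let $g$ be their sum. We use the Wronskian method of Refs. [9,10]. Each ratio $g_i^{(s)}/g_i$ with $s<k$ is tame, because $\ell$ enters it only as a scalar. The Wronskian is therefore $\prod_i g_i$ times a nonzero tame function, and its valuation is $\sum_iv(g_i)+O(1)$.

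Replacing a column $g_{i_0}$ by $g$ leaves the Wronskian unchanged. A derivative lowers a valuation by at most one, so the valuation of the Wronskian is at least

$$v(g)+\sum_{i\ne i_0}v(g_i)-\binom k2 .$$

Thus $v(g)\le v(g_{i_0})+O(1)$ for each $i_0$. Together with the trivial lower bound, this gives

$$v(g)=\min_iv(g_i)+O(1). \tag{5}$$

The argument applies on every branch at every point, using $x=1/z$ at infinity.

It remains to prove independence for large $L$. In a minimal linear relation among the $g_i$, apply Eq. (5) to the expression for each term as a combination of the others. Any two terms in the relation then satisfy $L|v(w_i)-v(w_{i'})|=O(1)$ at every point. But $w_i/w_{i'}$ is nonconstant, so somewhere it has valuation at least $1/Q$. This forces $L=O(1)$. ∎

The next step shows that the ends of the chain see all the long blocks. Let $f=\min_kv(c_k)\le m$, and write $s_+=\max(s,0)$.

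**Lemma 3.** *At most $2Dm$ blocks are larger than $f$, and for every $k$,*

$$\sum_{i\le k}(n_i-f)_+=\max_{|u|\le k,\ u\neq0}\big[v(u^0)-v(u)-f|u|\big]. \tag{6}$$

*Proof.* Call a matrix regular if its entries lie in $\mathbb C[[x]]$, and write $\equiv$ for equality modulo regular matrices. Let $d_k(Y)$ be the largest pole order among the minors of $Y$ of size at most $k$, including the empty minor. Adding a regular matrix does not change $d_k$. By the Cauchy-Binet formula, multiplying by a regular matrix cannot increase it.

The Smith form of $P$ over $\mathbb C[[x]]$ has exponents $n_i$. For $Y=x^fG$, the left side of Eq. (6) is therefore $d_k(Y)$.

Combine bulk rows of $PG=1$ using the coefficients of the adjugate of $z-h(\beta)$. This yields the following relations among block rows of $Y$:

$$\sum_s (x^{-f}c_s)\,Y_{t+s,\bullet}\equiv0,\qquad r+R<t\le L-r-R .$$

Let $s_0$ be the largest index with $v(c_{s_0})=f$. Use the relations for which cell $t+s_0$ lies outside $\partial$. All of them are available because $D=3r$. Their coefficient matrix on the rows outside $\partial$ is square, and modulo $x$ it is triangular with nonzero diagonal. It therefore has a regular inverse, and $Y\equiv UY_{\partial,\bullet}$ for some regular $U$.

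The same argument for the transpose gives $Y\equiv Y_{\bullet,\partial}V$ with $V$ regular. Hence $Y\equiv UY_{\partial\partial}V$, and $d_k(Y)=d_k(Y_{\partial\partial})$. The matrix $Y_{\partial\partial}$ has size $2Dm$, which proves the first claim. By Jacobi's identity, the minors of $G_{\partial\partial}$ are the ratios $\pm u/u^0$, which proves Eq. (6). ∎

*Proof of Theorem 2.* By Lemma 2, the right side of Eq. (6) is $L$ times a multiple of $1/Q$, plus $O(1)$. Taking differences in $k$ gives (i). A negative slope can be replaced by zero, since $n_i\ge0$. Part (ii) is contained in Lemma 3. Under the hypothesis of (iii), every $w_S$ has valuation zero, so $v(u^0)=O(1)$ by Lemma 2. ∎

*Proof of Theorem 1.* By Lemma 1 and Eq. (2), every boundary minor of sector $j$ satisfies $v(u)\ge LN(j)-O(1)$. We claim that for each $j\in[-p,q]$, some minor of order $|j|$ and sector $j$ satisfies

$$v(u)\le LN(j)+O(1). \tag{7}$$

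Given the claim, Eq. (6) becomes $\sum_{i\le k}(n_i-f)_+=L(\mu_0-\mu_k)+O(1)$, and Eq. (1) follows by taking differences. We prove the claim for $j\ge0$. For $j<0$, exchange the two ends.

(a) The active classes are permuted by monodromy. By transitivity, every class of sector $j$ is therefore active for any nonzero minor of that sector. By Lemma 2, it suffices to find one nonzero minor of order $j$ and sector $j$.

Since $T_j$ has a nonzero eigenvalue, some $\Delta_{L-4R}(I,J)$ is nonzero. This is a boundary minor that deletes $2r$ rows at each end, $2r+j$ left columns and $2r-j$ right columns. By Jacobi's identity, $G_{\partial\partial}$ has a nonsingular submatrix with $2r+j$ left rows and only $2r$ left columns. Its block of left rows and right columns must have rank at least $j$. A nonzero $j\times j$ minor of that block corresponds to the required $u$.

(b) If $c_{-p}(E)c_q(E)\ne0$, all $\mu_i$ vanish and Theorem 2(iii) gives the result. Fix one of the finitely many other energies, and fix $L$.

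No eigenvalue of a matrix has a smaller valuation than all of its entries. By Eqs. (2) and (4), some $\Delta=\Delta_{L-2R}(I,J)$ thus has $v(\Delta)\le LN(j)$. At $W=0$, this $\Delta$ is the minor of $P$ that deletes the first $r$ and last $r$ rows, together with $r+j$ of the first $2r$ columns and $r-j$ of the last $2r$.

Let $u$ delete only $j$ of those left columns and $j$ of those right rows. The remaining deletions pair up at each end. Differentiating with respect to an entry of $W$ deletes its row and column, up to sign. Hence $\pm\Delta$ is a coefficient of $u$, viewed as a polynomial in $W$. It follows that $v(u)\le v(\Delta)$ outside an algebraic hypersurface of boundary terms. The union of these hypersurfaces over $L$, $j$ and the finitely many energies has measure zero. ∎

*Proof of Theorem 3.* We use the Skolem-Mahler-Lech theorem in the following form [11]. Let $\lambda_i$ be distinct nonzero complex numbers, no ratio of two of which is a root of unity, and let $\pi_i$ be polynomials that are not all zero. Then $\sum_i\pi_i(t)\lambda_i^t$ vanishes for only finitely many integers $t\ge0$.

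Consider the leading Puiseux coefficients of the $w$ in Eq. (3). Choose an even $\tau$ divisible by the order of every root of unity among their ratios. On a residue class $\ell=\ell_0+\tau t$, merge terms with equal $w^\tau$ to obtain

$$u=\sum_y\delta_y(t)\,y^t,$$

with distinct $y$ and nonzero polynomials $\delta_y$. If the sum is empty, $u$ vanishes on this class.

Otherwise, let $a$ be the least $v(y)$. The terms with $v(y)=a$ sum to

$$x^{at}\sum_b\varphi_b(t)\,x^b ,$$

where the exponents $b$ are bounded below and have a common denominator. Each $\varphi_b$ is a complex exponential polynomial whose bases satisfy the condition above. The sequences $t^iy^t$ are linearly independent, so some $\varphi_b$ is not identically zero. The first such $\varphi_b$ has finitely many zeros. The valuations of the terms with $v(y)>a$ grow at a strictly larger rate, so $v(u)=at+b$ for all large $t$.

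The maximum in Eq. (6) is over a fixed finite family of minors. It is therefore eventually affine on each class. This proves the statement about blocks larger than $m$.

For the short blocks, let $\nu_k=\dim\ker(E-H_L)^k$, with $k\le m+1$. For large $L$, the Hermitian matrix

$$F_L=[(E-H_L)^k]^\dagger(E-H_L)^k$$

is again a chain, of larger range and with a fixed boundary term. Its nullity $\nu_k$ is the order of vanishing of $\det(z-F_L)$ at zero. By the argument just given, $\nu_k$ is eventually affine on residue classes. The number of blocks of size $k$ is $2\nu_k-\nu_{k-1}-\nu_{k+1}$. Taking a common multiple of the periods completes the proof. ∎

*Comparison with earlier approaches--* The closest mathematical result is due to Delvaux [12], building on Widom [13]. He showed that limiting spectra of banded block Toeplitz matrices can have point masses at the zeros of $c_{-p}c_q$, and analyzed them with the same Newton polygon. That work concerns the total multiplicity per cell. Theorem 1 resolves this multiplicity into individual Jordan blocks and bounds the error uniformly at every length.

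Refs. [3–5] identify infernal points and give criteria for their presence. Ref. [14] solves corner-modified block Toeplitz eigenproblems at a given size. Newton polygons have also been used to study the splitting of EPs under perturbation [15]. We know of no earlier general law for the individual block sizes as functions of the length.

Among our tools, Eq. (3) is a formula of Widom's type. Lemma 2 is a uniform variant of the growth estimate of Fuchs and Heintze [16], which treats a fixed nondegenerate recurrence. Theorem 3 is similar in spirit to Noferini's periodicity theorem for Smith forms of integer matrix powers [17].

*Discussion and summary--* The extrapolation observed in Ref. [6] is the simplest case of a general law. In every translation-invariant chain of finite range, EP orders lie within a constant of rational multiples of the length, and at a fixed energy they are eventually linear on residue classes. For transitive bulks, and for all bulks with almost every open boundary, one fixed ReLU network predicts all the orders at all lengths with bounded error. Proposition 4 shows that such a guarantee cannot extend to every chain.

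Two limitations remain. Our error constant is computable but large, and we have not optimized it. Also, the features $v(c_k)$ require exact Bloch data, so our results concern exact Jordan structure and say nothing about noisy measurements. A polynomial bound on the constant and an extension to higher dimensions are natural next questions.
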